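\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\tn}{\operatorname{tn}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\angle}{\measuredangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp deficit in Schur's theorem]{The sharp deficit in Schur's comparison theorem\\ for curves in CAT($\mathbf{k}$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

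\begin{abstract}
We show that when a convex arc in a model plane is opened into a curve in a $\CAT(k)$ space, its endpoint distance grows by at least the integral of the removed curvature against an explicit function of the height above the endpoint line. This weight is optimal at every height, and the arc may have any length. The estimate sharpens a theorem of Ghomi and Stavroulakis, and gives linear stability. We also treat curves whose curvatures are not ordered, and find the least possible endpoint distance when the model arc is not convex. The main tool is a differential identity for a modified distance function.
\end{abstract}

\maketitle

\section{Introduction}
By Schur's theorem \cite{schur,sullivan}, unbending a convex arc never brings its endpoints closer together. Here we find an explicit and optimal lower bound for the gain in distance, in spaces with an upper curvature bound. Let $X_k$ be a $\CAT(k)$ space, $\M^2_k$ be the model plane of curvature $k$, and $\varpi$ be its diameter, so $\varpi=\pi/\sqrt k$ if $k>0$ and $\varpi=\infty$ otherwise. Let $\sn$ solve $\sn''+k\sn=0$ with $\sn(0)=0$, $\sn'(0)=1$, and put $\cs:=\sn'$, $\tn:=\sn/\cs$.

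For a unit speed curve $\beta\colon[0,\ell]\to X_k$ we write $d_\beta:=|\beta(0)\beta(\ell)|$. The \emph{total curvature} of $\beta|_{[s,t]}$ is the upper limit, as the mesh tends to zero, of the sums of exterior angles of inscribed geodesic polygons. We assume it is finite. It is then the mass of $(s,t)$ with respect to a measure $\kappa_\beta$ on $(0,\ell)$, the \emph{curvature measure}; see \cite{ml}. A unit speed curve $\alpha$ in $\M^2_k$ is \emph{convex} if it runs at most once along the boundary of a convex body, where lunes and hemispheres are allowed if $k>0$. Such a curve lies on one side of a line, or complete geodesic, $\L$ through its endpoints. We fix $\L$, and call $h(t):=\operatorname{dist}(\alpha(t),\L)$ the \emph{height} of $\alpha$.

\begin{theorem}\label{thm:main}
Let $\alpha\colon[0,\ell]\to\M^2_k$ and $\beta\colon[0,\ell]\to X_k$ be unit speed curves, with $\alpha$ convex and $\kappa_\beta\leq\kappa_\alpha$. Then
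\begin{equation}\label{eq:main}
d_\beta-d_\alpha\;\geq\;\int_{(0,\ell)}\tn\Big(\frac h2\Big)\,d(\kappa_\alpha-\kappa_\beta).
\end{equation}
The weight $\tn(h/2)$ cannot be replaced by a function of $h$ which is larger at some point of $(0,\varpi/2)$. If $d_\beta=d_\alpha$ and $\ell+d_\alpha<2\varpi$, then $\alpha(t)\mapsto\beta(t)$ extends to an isometry of the convex hulls.
\end{theorem}

For $k=0$, $1$, $-1$ the weight is $h/2$, $\tan(h/2)$, $\tanh(h/2)$ respectively. The perimeter condition in the last statement is needed, as one sees by comparing the boundary of a lune with a great circle. We will obtain \eqref{eq:main} from a stronger estimate (Theorem \ref{thm:main2}), which for $k\geq0$ requires no relation at all between $\kappa_\alpha$ and $\kappa_\beta$. We also show that, for arcs transversal to $\L$, the deficit $d_\beta-d_\alpha$ controls the change of every chord linearly (Corollary \ref{cor:stability}). Finally, convexity may be dropped. Call $t-s+|\alpha(s)\alpha(t)|$ the \emph{perimeter} of the subarc $\alpha|_{[s,t]}$.

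\begin{theorem}\label{thm:nonconvex}
Let $\alpha\colon[0,\ell]\to\M^2_k$, $\ell<2\varpi$, be a unit speed curve with nonnegative signed curvature and no cusps, and $P$ be the supremum of the perimeters of its convex subarcs. Then every unit speed curve $\beta\colon[0,\ell]\to X_k$ with $\kappa_\beta\leq\kappa_\alpha$ satisfies
$$
d_\beta\geq\max\{0,\,P-\ell\},
$$
and equality is attained by such a curve in $\M^2_k$.
\end{theorem}

The closest earlier work is that of Ghomi and Stavroulakis \cite{gs}. They proved that $d_\beta\geq d_\alpha$, with rigidity, when $\ell<\varpi$. They also expressed the deficit as an integral of moment arms over a family of curves joining $\alpha$ to a majorization of $\beta$. That formula depends on the majorization, and the moment arms in it may be negative, since the intermediate curves need not be convex. The bound \eqref{eq:main} involves only $\alpha$ and $\kappa_\beta$. Other forms of the qualitative inequality are known for polygons in $\CAT(k)$ spaces \cite[9.63]{akp}, in spheres \cite{ni}, and in Cartan-Hadamard manifolds \cite{ghomi,ghrs}. Wang \cite{wang} obtained it for piecewise $C^2$ curves of any length which avoid the cut locus of their initial point in a manifold of curvature at most $k$, with rigidity under the same perimeter condition as above. See also \cite[Sec.~8]{gromov} for the optimal control point of view.

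We follow \cite{gs} in using Reshetnyak's theorem to pass to the model plane. There we replace the distance from the initial point by a \emph{tangential distance}, whose derivatives along the two curves can be compared pointwise. On the sphere this function was suggested by the cone construction of Ni \cite{ni}; see Note \ref{note:ni}. Section \ref{sec:measures} sets up a parametrization which resolves corners. Section \ref{sec:identity} defines the tangential distance and computes its derivative, and Section \ref{sec:model} deduces the estimate in model planes. Section \ref{sec:major} carries out the reduction from $X_k$, and Section \ref{sec:main} proves Theorem \ref{thm:main} with its refinements. Theorem \ref{thm:nonconvex} is proved in Section \ref{sec:nonconvex}.

\section{Curvature Measures}\label{sec:measures}
All measures below are finite nonnegative Borel measures on $(0,\ell)$. For curves in $X_k$ we only use that $\kappa_\beta((s,t))$ bounds the upper limit of the angle sums on $[s,t]$. In \cite{gs} total curvature is introduced as a supremum. This agrees with the limit when $k\leq0$, but it can be larger when $k>0$ \cite{cfm}. It is the limit which corresponds to the curvature measures of \cite[Sec.~2]{gs}.

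For $k\neq0$ we realize $\M^2_k$ in the quadric $\langle x,x\rangle=1/k$ of Euclidean or Minkowski $3$-space, and we let $\M^2_0=\R^2$. Given a measure $\mu$, choose a measure $\lambda\geq dt+\mu$, with total mass $\Lambda$. Let $\tau\mapsto t(\tau)$ be the nondecreasing $1$-Lipschitz map $[0,\Lambda]\to[0,\ell]$ which pushes $d\tau$ forward to $\lambda$. From now on primes denote derivatives in $\tau$. Put $a:=t'$, and call $b:=(d\mu/d\lambda)\circ t$ the \emph{density} of $\mu$. The Frenet system
\begin{equation}\label{eq:frenet}
\gamma'=aT,\qquad T'=-ka\gamma+bN,\qquad N'=-bT
\end{equation}
has a Lipschitz solution, consisting of a curve in $\M^2_k$ and a positively oriented orthonormal frame along it. At an atom of $\mu$ the point $\gamma$ stops while the frame rotates. As a function of $t$, $\gamma$ is a unit speed curve, which we denote by $\gamma_\mu$. It is determined by $\mu$ up to isometry. When the atoms of $\mu$ are less than $\pi$, it is the curve with signed curvature measure $\mu$, and $\kappa_{\gamma_\mu}=\mu$ \cite[Sec.~2]{gs}. Set $K_\mu(t):=\mu((0,t))$. We need the following version of \cite[Lem.~2.1]{gs}.

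\begin{lemma}\label{lem:continuity}
There is a constant $C=C(k,\ell)$ such that, for all measures $\mu$, $\nu$ and $x\in\R$, the curves $\gamma_\mu$, $\gamma_\nu$ may be positioned so that
$$
\sup_t|\gamma_\mu(t)\gamma_\nu(t)|\leq C\|K_\mu-K_\nu-x\|_{L^1([0,\ell])}.
$$
\end{lemma}

\begin{proof}
Rotating $T$, $N$ by the angle $-K_\mu$ gives a parallel frame $E_1$, $E_2$. With $K=K_\mu$,
$$
\frac{d\gamma}{dt}=\cos K\,E_1+\sin K\,E_2,\qquad \frac{dE_1}{dt}=-k\cos K\,\gamma,\qquad\frac{dE_2}{dt}=-k\sin K\,\gamma.
$$
Adding a constant to $K$ only rotates $\gamma$ about its initial point. The system is linear with bounded coefficients, so Gr\"onwall's inequality gives the estimate.
\end{proof}

We also use three standard facts about convex curves; see \cite{ar} for background.

\smallskip
(C1) A convex curve $\alpha$ is congruent to $\gamma_\mu$ for $\mu=\kappa_\alpha$. For every $\tau$, it lies on the side of the line tangent to $T$ into which $N$ points. Its subarcs are convex, and $\ell+d_\alpha\leq2\varpi$.

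(C2) Suppose that $\alpha$ is not contained in a line. Then $\alpha$ and its chord bound a convex body, which meets $\L$ in a shortest segment, possibly a point. Hence $\{h>0\}$ is an interval $(t_0,t_1)$, and
\begin{equation}\label{eq:face}
|\alpha(t_0)\alpha(t_1)|=t_0+d_\alpha+(\ell-t_1).
\end{equation}

(C3) A uniform limit of unit speed arcs, each lying on the boundary of a convex body or on a doubly covered segment and running along it at most once, is again such an arc, by Blaschke's selection theorem. If the limit has no cusps, then it is convex.

\section{The Tangential Distance Identity}\label{sec:identity}
Here we couple a convex curve with a second curve in the same plane. Let $\alpha=\gamma_\mu$ be convex and not contained in a line, and $\gamma=\gamma_\nu$ be arbitrary. Use a common measure $\lambda\geq dt+\mu+\nu$, and let $b$, $c$ be the densities of $\mu$, $\nu$. Let $e$ be the constant unit vector normal to $\L$ which points to the side of $\alpha$; if $k=0$, we place the origin on $\L$. Set
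$$
m:=\langle\alpha,e\rangle=\sn h,\qquad w:=\langle T_\alpha,e\rangle,\qquad n:=-\langle N_\alpha,e\rangle.
$$
Thus $m$ is the moment arm of \cite{gs}. We have $e=km\alpha+wT_\alpha-nN_\alpha$. From this and \eqref{eq:frenet},
\begin{equation}\label{eq:m}
q:=km^2+w^2=1-n^2,\qquad m'=aw,\qquad w'=-kam-bn.
\end{equation}
We work on the open interval $J:=\{\tau:m>0\}$, which corresponds to $(t_0,t_1)$.

Let $\md x:=\int_0^x\sn$, so that $\cs=1-k\md$. Put $p:=\gamma(t_0)$, $r:=|p\gamma|$, and
$$
u:=\tfrac12\langle\gamma-p,\gamma-p\rangle=\md r,\qquad v:=\langle\gamma-p,T_\gamma\rangle,\qquad\eta:=\langle p-\gamma,N_\gamma\rangle.
$$
Then $\gamma-p=ku\gamma+vT_\gamma-\eta N_\gamma$. So $v^2+\eta^2=2u-ku^2=\sn^2r$, and \eqref{eq:frenet} gives
\begin{equation}\label{eq:u}
u'=av,\qquad v'=a(1-ku)-c\eta,\qquad\eta'=cv.
\end{equation}
Next define
$$
B:=mv-wu,\qquad E:=m(1-ku)-wv,\qquad \Delta:=m^2-2wB-kB^2.
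$$
Expanding, we find that
\begin{equation}\label{eq:algebra}
\Delta=E^2+q\eta^2,\qquad k\Delta=q-(w+kB)^2,\qquad mE+wB=m^2-qu.
\end{equation}
If $q\leq0$ at a point of $J$, then $k\leq0$ and $|w|\leq\sqrt{-k}\,m$, so $E\geq m(\cs r-\sqrt{-k}\sn r)>0$. Together with the first two identities in \eqref{eq:algebra}, this shows that
\begin{equation}\label{eq:positive}
q\leq0\quad\Longrightarrow\quad E>0\ \text{ and }\ \Delta>0.
\end{equation}
Hence $D:=\sqrt\Delta$ is real on $J$. It is locally Lipschitz, because near its zeros $q>0$ and $D$ is the norm of $(E,\sqrt q\,\eta)$. The \emph{tangential distance} $\xi=\xi_\gamma\colon J\to(-\varpi,\varpi)$ is defined by
$$
\tn\Big(\frac\xi2\Big)=\frac{B}{m+D}.
$$
To picture it, suppose that the tangent line of $\alpha$ meets $\L$, and mark the point at the same signed distance along the tangent line of $\gamma$. Rotate $p$ about the marked point onto that line. Then $\xi$ is the signed distance from the image of $p$ to $\gamma$.

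\begin{lemma}\label{lem:xi}
The function $\xi$ is well defined and locally Lipschitz on $J$. Furthermore,
\begin{gather}
B=m\sn\xi-w\md\xi,\qquad D=m\cs\xi-w\sn\xi,\label{eq:BD}\\
q(u-\md\xi)=m(D-E),\qquad (D+E)(u-\md\xi)=m\eta^2.\label{eq:md}
\end{gather}
\end{lemma}

\begin{proof}
Put $y:=B/(m+D)$. For the first claim it suffices to check that $1+ky^2>0$. We have
$$
\tfrac12\big((m+D)^2+kB^2\big)=mD+m^2-wB=m(D+E)+qu.
$$
If $q>0$, then the last expression is positive, since $D\geq|E|$, and $E=m$ when $u=0$. If $q=0$, it is positive by \eqref{eq:positive}. If $q<0$, then the middle expression is positive, since $(m^2-wB)^2=m^2D^2+qB^2$ is less than $m^2D^2$ unless $B=0$.

Dividing $m^2-D^2=B(2w+kB)$ by $m+D$ gives $m-D=2wy+ky^2(m+D)$. Solve this for $D$, and use $B=y(m+D)$ with the half angle formulas
$$
\sn\xi=\frac{2y}{1+ky^2},\qquad\md\xi=\frac{2y^2}{1+ky^2},\qquad\cs\xi=\frac{1-ky^2}{1+ky^2},
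$$
to obtain \eqref{eq:BD}. It follows that $mD+wB=m^2-q\md\xi$. Comparing with \eqref{eq:algebra} gives the first identity in \eqref{eq:md}. Since $D^2-E^2=q\eta^2$, the second follows when $q\neq0$. It extends to $q=0$ by continuity, since in these computations $w$ may be varied freely, with $q=km^2+w^2$.
\end{proof}

The main result of this section is the following.

\begin{proposition}\label{prop:identity}
Almost everywhere on $J\cap\{D>0\}$,
\begin{equation}\label{eq:identity}
\xi'=a+\frac{bn(u-\md\xi)-cm\eta}{D}.
\end{equation}
Almost everywhere on $J\cap\{D=0\}$ we have $q>0$, $c=bn=0$, and $\xi'=a$.
\end{proposition}

\begin{proof}
By \eqref{eq:m} and \eqref{eq:u}, $B'=am+bnu-cm\eta$. On the other hand, \eqref{eq:BD} gives
$$
B'=D\xi'+aw\sn\xi+(kam+bn)\md\xi=D\xi'+a(m-D)+bn\md\xi.
$$
This proves \eqref{eq:identity}. Where $D=0$ we have $q>0$ and $E=\eta=0$. Also $v\neq0$ there, for otherwise both $\sn r$ and $\cs r$ would vanish. By \eqref{eq:md} and \eqref{eq:BD}, $u=\md\xi$ and $v=\sn\xi$ on this set. A Lipschitz function has zero derivative almost everywhere on its zero set. Applying this to $\eta$, $E$, and $u-\md\xi$ yields
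$$
cv=0,\qquad bnv+cw\eta=0,\qquad av-v\xi'=0,
$$
which completes the proof.
\end{proof}

At the ends of $J$, the tangential distance turns into the ordinary one:

\begin{lemma}\label{lem:ends}
There are sequences $\tau_j^-\to\inf J$ and $\tau_j^+\to\sup J$ in $J$, independent of $\gamma$, such that $\xi(\tau_j^-)\to0$ and $\xi(\tau_j^+)\to|\gamma(t_0)\gamma(t_1)|$.
\end{lemma}

\begin{proof}
The function $\log m$ tends to $-\infty$ at both ends of $J$, and $(\log m)'=aw/m$ with $0\leq a\leq1$. So we may choose $\tau_j^\pm$ along which $w/m\to\mp\infty$. Along these sequences $q/w^2\to1$, while $D/w$ and $E/w$ stay bounded. Dividing the first identity in \eqref{eq:md} by $w^2$ shows that $\md r-\md\xi\to0$. So $|\xi|$ and $r$ have the same limit. Along $\tau_j^-$ this limit is $0$. Along $\tau_j^+$ we have $B/|w|-u\to0$. Since $\xi$ has the sign of $B$, it is eventually positive unless the limit is $0$.
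\end{proof}

\section{Comparison in Model Planes}\label{sec:model}
We now compare $\xi_\gamma$ with $\xi_\alpha$. Say that $\nu$ is \emph{admissible} for $\alpha$ if $n^2b^2+qc^2\geq0$ almost everywhere on $J$. This always holds when $k\geq0$, since then $q\geq0$. For admissible $\nu$, put
\begin{equation}\label{eq:W}
R:=\sqrt{n^2b^2+(1-n^2)c^2},\qquad W_\nu:=\frac{m\,(b^2-c^2)}{b+R}.
\end{equation}
If $b+R=0$, we set $W_\nu:=0$ when $c=0$, and $W_\nu:=-\infty$ otherwise. Since $W_\nu\leq mb$, the integral of $W_\nu$ exists in $[-\infty,\infty)$. Note that
\begin{equation}\label{eq:W2}
W_\nu=\frac{m(b-R)}{q}\quad\text{if }q\neq0,\qquad\quad W_\nu=\frac{m(b^2-c^2)}{2b}\quad\text{if }q=0<b.
\end{equation}

\begin{lemma}\label{lem:W}
If $\nu$ is admissible and $\tilde\nu\leq\nu$, then $\tilde\nu$ is admissible and $W_{\tilde\nu}\geq W_\nu$. If $\nu\leq\mu$, then $\nu$ is admissible and
$$
\int_JW_\nu\,d\tau\geq\int_{(0,\ell)}\tn\Big(\frac h2\Big)\,d(\mu-\nu).
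$$
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:W2}. If $c\leq b$, then $R^2=c^2+n^2(b^2-c^2)\geq0$. Moreover $n^2\leq1-km^2=\cs^2h$, and $\cs h\geq0$. So $R\leq c+b\cs h$, and $b+R\leq(b+c)(1+\cs h)$. Therefore $W_\nu\geq(b-c)\sn h/(1+\cs h)=(b-c)\tn(h/2)$.
\end{proof}

\begin{proposition}\label{prop:model}
Let $\alpha=\gamma_\mu$ be convex and not contained in a line. Then $n>-1$ on $J$, and
\begin{equation}\label{eq:length}
t_1-t_0-|\alpha(t_0)\alpha(t_1)|=\int_J\frac{mb}{1+n}\,d\tau.
\end{equation}
If $\nu$ is admissible and $\gamma=\gamma_\nu$, then
$$
d_\gamma-d_\alpha\geq\int_JW_\nu\,d\tau.
$$
\end{proposition}

\begin{proof}
First apply Section \ref{sec:identity} with $\gamma=\alpha$, so that $c=b$ and $p\in\L$. Then $\eta\geq0$ by (C1), and $m=\langle\alpha-p,e\rangle=kum+vw+n\eta$. Hence $E=n\eta$ and $D=\eta$. By \eqref{eq:positive}, $n>0$ wherever $q\leq0$. Thus $n\geq1$ at those points, and $n>-1$ on $J$. Where $D>0$, \eqref{eq:md} gives $u-\md\xi=m\eta/(1+n)$. So by Proposition \ref{prop:identity},
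\begin{equation}\label{eq:xialpha}
\xi_\alpha'=a-\frac{mb}{1+n}
\end{equation}
almost everywhere on $J$; note that $b=c=0$ almost everywhere on $\{D=0\}$. Integrating, and using Lemma \ref{lem:ends}, we obtain \eqref{eq:length}.

Now let $\gamma=\gamma_\nu$. We claim that, almost everywhere on $J$,
\begin{equation}\label{eq:claim}
\xi_\gamma'\geq\xi_\alpha'+W_\nu.
\end{equation}
Suppose first that $q\neq0$. By \eqref{eq:xialpha} and \eqref{eq:W2}, the right hand side equals $a+m(bn-R)/q$. If $D=0$, then both sides equal $a$ by Proposition \ref{prop:identity}. If $D>0$, then \eqref{eq:identity} and \eqref{eq:md} give
$$
\xi_\gamma'-\xi_\alpha'-W_\nu=\frac{m}{D}\cdot\frac{RD-Z}{q},\qquad\text{where }Z:=bnE+qc\eta.
$$
By \eqref{eq:algebra},
$$
Z^2+q(bn\eta-cE)^2=(n^2b^2+qc^2)(E^2+q\eta^2)=R^2D^2.
$$
If $q>0$, it follows that $Z\leq RD$. If $q<0$, it follows that $|Z|\geq RD$. In that case $bn\geq\sqrt{-q}\,c$ by admissibility, and $E\geq\sqrt{-q}\,|\eta|$ by \eqref{eq:positive}. So $Z\geq0$, and therefore $Z\geq RD$. For either sign of $q$ we obtain \eqref{eq:claim}.

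Next suppose that $q=0$. Then $n=1$, $D=E>0$, and $u-\md\xi=m\eta^2/(2D)$. If $b>0$, then
$$
\xi_\gamma'=a+m\Big(\frac{b\eta^2}{2D^2}-\frac{c\eta}{D}\Big)\geq a-\frac{mc^2}{2b}=\xi_\alpha'+W_\nu.
$$
If $b=0$, then either $W_\nu=-\infty$, or $c=0$ and both sides of \eqref{eq:claim} equal $a$. This proves the claim.

Integrate \eqref{eq:claim} from $\tau_j^-$ to $\tau_j^+$. By Lemma \ref{lem:ends},
$$
|\gamma(t_0)\gamma(t_1)|-|\alpha(t_0)\alpha(t_1)|\geq\int_JW_\nu\,d\tau.
$$
Finally, $|\gamma(t_0)\gamma(t_1)|\leq t_0+d_\gamma+(\ell-t_1)$, and subtracting \eqref{eq:face} completes the proof.
\end{proof}

\begin{note}\label{note:ni}
When $k=1$ and $\alpha$ is transversal to $\L$, the integrand has a simple meaning. As in Ni's construction \cite{ni}, rescale both curves radially by the same factor, but take that factor to be $1/m$. Then $\alpha/m$ is an unbounded convex plane curve of total curvature $\pi-d_\alpha$, while $\gamma/m$ has total curvature at least $\pi-d_\gamma$. Their unit tangents move with speeds $mb/q$ and $mR/q$, which differ by $W_\nu$. The tangential distance makes this argument work where $q$ vanishes or is negative.
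\end{note}

\section{Reduction by Majorization}\label{sec:major}
To pass from $X_k$ to the model plane we use Reshetnyak's theorem \cite{reshetnyak}, \cite[Ch.~9]{akp}. It states that a closed curve of length less than $2\varpi$ in $X_k$ is the image, under an arclength preserving and distance nonincreasing map, of the boundary of a convex body in $\M^2_k$ or of a doubly covered segment. The next result is essentially \cite[Thm.~5.1]{gs}. We include a proof in terms of measures.

\begin{proposition}\label{prop:major}
Let $\beta\colon[0,\ell]\to X_k$ be a unit speed curve with $\ell+d_\beta<2\varpi$. Then there is a measure $\nu\leq\kappa_\beta$ such that $\gamma=\gamma_\nu$ satisfies $d_\gamma=d_\beta$ and $|\gamma(s)\gamma(t)|\geq|\beta(s)\beta(t)|$ for all $s$, $t$. If the atoms of $\kappa_\beta$ are less than $\pi$, then $\gamma$ is convex.
\end{proposition}

\begin{proof}
Choose nested partitions of $[0,\ell]$, with mesh tending to zero, in which consecutive points have distinct images. Let $A$ be their union, and $\beta_j$ be the corresponding inscribed polygons, with lengths $\ell_j\to\ell$. Close up $\beta_j$ by a segment, apply Reshetnyak's theorem, and let $\gamma_j$ be the arc which corresponds to $\beta_j$. The preimage of a shortest segment is a shortest segment. So $\gamma_j$ is a polygon with the same edge lengths and endpoint distance as $\beta_j$. Its diagonals are no shorter than those of $\beta_j$. Hence, by the $\CAT(k)$ angle comparison, its exterior angles are no larger.

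After prolonging its last edge, $\gamma_j$ is congruent to $\gamma_{\nu_j}$, where $\nu_j$ is the sum of these exterior angles placed at the vertices. The arclength parameter of each vertex is within $\ell-\ell_j$ of the corresponding partition point. The masses of $\nu_j$ are bounded. So, by Helly's theorem, a subsequence of $K_{\nu_j}$ converges almost everywhere and in $L^1$ to $K_\nu+x$, for some measure $\nu$ and constant $x$. By Lemma \ref{lem:continuity}, we may assume that $\gamma_j\to\gamma_\nu$ uniformly. The distance relations pass to the limit, first on $A$ and then everywhere.

If $s<s'<t'<t$ with $s,t\in A$, then
$$
\nu((s',t'))\leq\liminf_{j\to\infty}\nu_j((s',t'))\leq\kappa_\beta((s,t)).
$$
Since $A$ is dense, $\nu\leq\kappa_\beta$ on all open intervals, and thus on all Borel sets. The last statement follows from (C3).
\end{proof}

\section{The Main Result}\label{sec:main}
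Combining the last two sections gives the general form of our estimate.

\begin{theorem}\label{thm:main2}
Let $\alpha\colon[0,\ell]\to\M^2_k$ be a convex curve which is not contained in a line, and $\beta\colon[0,\ell]\to X_k$ be any unit speed curve of finite total curvature. Let $b$, $c$ be the densities of $\kappa_\alpha$, $\kappa_\beta$. If $k<0$, assume that $\kappa_\beta$ is admissible for $\alpha$, which holds for instance when $\kappa_\beta\leq\kappa_\alpha$. Then, with the conventions following \eqref{eq:W},
$$
d_\beta-d_\alpha\;\geq\;\int_J\frac{m\,(b^2-c^2)}{b+\sqrt{n^2b^2+(1-n^2)c^2}}\,d\tau.
$$
\end{theorem}

\begin{proof}
There is a measure $\nu\leq\kappa_\beta$ with $d_{\gamma_\nu}\leq d_\beta$. Indeed, if $\ell+d_\beta<2\varpi$, this is Proposition \ref{prop:major}. Otherwise take $\nu=0$. Since $\ell\leq2\varpi$ by (C1), we then have $d_{\gamma_\nu}=\min\{\ell,2\varpi-\ell\}\leq d_\beta$. Now Proposition \ref{prop:model} and Lemma \ref{lem:W} give
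$$
d_\beta-d_\alpha\geq d_{\gamma_\nu}-d_\alpha\geq\int_JW_\nu\,d\tau\geq\int_JW_{\kappa_\beta}\,d\tau.\qedhere
$$
\end{proof}

By \eqref{eq:length}, equality holds in Theorem \ref{thm:main2} whenever $\beta$ is a shortest segment, $(t_0,t_1)=(0,\ell)$, and $n\geq0$. For rigidity we need one more observation.

\begin{lemma}\label{lem:extend}
Let $\Omega\subset\M^2_k$ be a convex body of perimeter less than $2\varpi$. Then every distance preserving map $f\colon\partial\Omega\to X_k$ extends to a distance preserving map of $\Omega$.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $\Omega$, and $p_1p_2$ be a chord through $x$. Let $F(x)$ be the point of the segment $f(p_1)f(p_2)$ at distance $|p_1x|$ from $f(p_1)$. If $p_3p_4$ is another chord through $x$, then comparison in the triangles $f(p_1)f(p_2)f(p_i)$ gives $|f(p_i)F(x)|\leq|p_ix|$ for $i=3,4$. Since $|p_3x|+|xp_4|=|f(p_3)f(p_4)|$, both are equalities. So $F(x)$ does not depend on the chord. Put $F:=f$ on $\partial\Omega$. Any two points of $\Omega$, not both on the boundary, lie on a common chord through an interior point. Hence $F$ preserves distances.
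\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the three statements in turn. Put $\mu:=\kappa_\alpha$.

\smallskip
(\emph{Part I: the inequality}) If $\alpha$ is not contained in a line, then \eqref{eq:main} follows from Theorem \ref{thm:main2} and Lemma \ref{lem:W}. Otherwise $\mu=0$. Then the measure $\nu$ in the proof of Theorem \ref{thm:main2} vanishes, so $d_\alpha=d_{\gamma_\nu}\leq d_\beta$.

\smallskip
(\emph{Part II: the weight}) Suppose that \eqref{eq:main} always holds with a weight $\omega(h)$, and fix $x\in(0,\varpi/2)$. Let $\beta$ be a shortest segment, and $\alpha$ be a convex arc of the same length $\ell<\varpi$, all of whose curvature lies at height $x$. Then
$$
\omega(x)\leq\frac{\ell-d_\alpha}{\mu((0,\ell))}.
$$
If $k\geq0$, let $\alpha$ consist of two equal segments which rise from $\L$ and meet at height $x$ with exterior angle $\phi$. Such an arc exists for all small $\phi>0$, and has length less than $\varpi$. By \eqref{eq:length},
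$$
\frac{\ell-d_\alpha}{\phi}=\frac1\phi\int_{-\phi/2}^{\phi/2}\frac{\sn x}{1+\cs x\cos\theta}\,d\theta\;\to\;\tn\Big(\frac x2\Big)\qquad\text{as }\phi\to0.
$$
If $k<0$, let $\alpha$ consist of an arc of length $s$ of the curve at distance $x$ from $\L$, together with the perpendiculars from its ends to $\L$. Then $\alpha$ is convex, and
$$
\frac{\ell-d_\alpha}{\mu((0,\ell))}=\frac{2x+s(1-1/\cs x)}{\pi-ks\tn x}\;\to\;\tn\Big(\frac x2\Big)\qquad\text{as }s\to\infty.
$$
So $\omega(x)\leq\tn(x/2)$ for every $k$.

\smallskip
(\emph{Part III: rigidity}) Suppose that $d_\beta=d_\alpha$ and $\ell+d_\alpha<2\varpi$. If $\alpha$ lies in a line, then both curves are shortest segments and we are done. Otherwise $\Omega:=\conv(\alpha)$ is a convex body of perimeter less than $2\varpi$. Let $\gamma=\gamma_\nu$ be as in Proposition \ref{prop:major}. By Proposition \ref{prop:model} and Lemma \ref{lem:W},
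\begin{equation}\label{eq:nu}
\int_{(0,\ell)}\tn\Big(\frac h2\Big)\,d(\mu-\nu)\leq d_\gamma-d_\alpha=d_\beta-d_\alpha.
\end{equation}
So $\nu=\mu$ on $(t_0,t_1)$, and we may assume that $\gamma=\alpha$ on $[t_0,t_1]$. Consider the path which goes from $\gamma(t_0)$ back to $\gamma(0)$, along the chord to $\gamma(\ell)$, and back to $\gamma(t_1)$. By \eqref{eq:face} it is the unique shortest segment between its ends. Hence $\gamma=\alpha$ on $[0,\ell]$. Applying Part I to subarcs, we get
$$
|\alpha(s)\alpha(t)|\leq|\beta(s)\beta(t)|\leq|\gamma(s)\gamma(t)|=|\alpha(s)\alpha(t)|.
$$
Thus $f(\alpha(t)):=\beta(t)$ preserves distances. Extend $f$ to $\partial\Omega$ by mapping the chord of $\alpha$ isometrically to that of $\beta$. We claim that $|\beta(t)f(x)|=|\alpha(t)x|$ for all $x$ on the chord. This is clear if the triangle $\alpha(0)\alpha(t)\alpha(\ell)$ is degenerate, so assume it is not.

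Write $\angle_\beta(s,s')$ for the angle at $\beta(t)$ between the segments to $\beta(s)$ and $\beta(s')$, and define $\angle_\alpha$ similarly. Since $f$ preserves distances on $\alpha$, we have $\angle_\beta\leq\angle_\alpha$. For $0<t^-<t<t^+<\ell$, the triangle inequality for angles and the convexity of $\alpha$ give
\begin{align*}
\angle_\beta(t^-,t^+)&\leq\angle_\alpha(t^-,0)+\angle_\beta(0,\ell)+\angle_\alpha(\ell,t^+)\\
&=\angle_\alpha(t^-,t^+)+\angle_\beta(0,\ell)-\angle_\alpha(0,\ell).
\end{align*}
Let $t^\pm\to t$. Then $\angle_\alpha(t^-,t^+)\to\pi-\mu(\{t\})$. Also $\liminf\angle_\beta(t^-,t^+)\geq\pi-\kappa_\beta(\{t\})$, since $t^-,t,t^+$ may be taken as consecutive points in fine partitions of any interval about $t$. As $\kappa_\beta\leq\mu$, it follows that $\angle_\beta(0,\ell)\geq\angle_\alpha(0,\ell)$.

We have $|\beta(t)f(x)|\leq|\alpha(t)x|$ by comparison. Suppose that this is strict, and split the triangle $\beta(0)\beta(t)\beta(\ell)$ along $\beta(t)f(x)$. By Alexandrov's lemma \cite[I.2.16]{bh}, the comparison angles of the two parts at $\beta(t)$ add up to less than $\angle_\alpha(0,\ell)$. But their sum is at least $\angle_\beta(0,\ell)$. This contradiction proves the claim.

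By Lemma \ref{lem:extend}, $f$ now extends to a distance preserving map of $\Omega$. Its image is convex and contains $\beta$. It is also covered by segments between points of $\beta$ and of the chord of $\beta$. So it equals $\conv(\beta)$.
\end{proof}

The same argument measures how far $\beta$ is from a copy of $\alpha$.

\begin{corollary}\label{cor:stability}
Let $\alpha$, $\beta$ be as in Theorem \ref{thm:main}. Suppose that $\ell+d_\alpha<2\varpi$, and $h(t)\geq\epsilon\min\{t,\ell-t\}$ for some $\epsilon>0$. Then there is a constant $C$, depending only on $k$, $\ell$, $d_\alpha$, and $\epsilon$, such that for all $s,t\in[0,\ell]$,
$$
0\leq|\beta(s)\beta(t)|-|\alpha(s)\alpha(t)|\leq C(d_\beta-d_\alpha).
$$
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{thm:main} for subarcs. If $\ell+d_\beta\geq2\varpi$, then the second holds with $C=\ell/(2\varpi-\ell-d_\alpha)$. Otherwise let $\gamma=\gamma_\nu$ be as in Proposition \ref{prop:major}, and put $x:=K_\mu(\ell/2)-K_\nu(\ell/2)$. By Fubini's theorem and \eqref{eq:nu},
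$$
\|K_\mu-K_\nu-x\|_{L^1}\leq\int_{(0,\ell)}\min\{t,\ell-t\}\,d(\mu-\nu)\leq C(d_\beta-d_\alpha).
$$
Since $|\beta(s)\beta(t)|\leq|\gamma(s)\gamma(t)|$, Lemma \ref{lem:continuity} completes the proof.
\end{proof}

\section{Nonconvex Curves}\label{sec:nonconvex}
Here we prove Theorem \ref{thm:nonconvex}. The lower bound comes from Theorem \ref{thm:main}. To attain it we minimize the endpoint distance, adapting the variational argument of \cite[Sec.~4.2]{gs}.

\begin{proof}[Proof of Theorem \ref{thm:nonconvex}]
If $\alpha|_{[s,t]}$ is convex, then by Theorem \ref{thm:main},
$$
d_\beta\geq|\beta(s)\beta(t)|-s-(\ell-t)\geq\big(t-s+|\alpha(s)\alpha(t)|\big)-\ell.
$$
So $d_\beta\geq P-\ell$. By hypothesis $\alpha=\gamma_\mu$, where the atoms of $\mu=\kappa_\alpha$ are less than $\pi$. Let $d(\mu)$ be the minimum of $d_{\gamma_\nu}$ over all $\nu\leq\mu$, which exists by Helly's theorem and Lemma \ref{lem:continuity}. It remains to show that if $d(\mu)>0$, then $\alpha$ has a convex subarc of perimeter $\ell+d(\mu)$.

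First suppose that $\mu\geq\epsilon\,dt$ for some $\epsilon>0$. Testing with a circular arc of small curvature, and using $\ell<2\varpi$, gives $d(\mu)<\min\{\ell,2\varpi-\ell\}$. Applying Proposition \ref{prop:major} to a minimizer, we obtain a minimizer $\gamma=\gamma_\nu$ which is convex. By the last inequality, $\gamma$ does not lie in a line, and $0<d_\gamma<\varpi$. Let $h$ and $(t_0,t_1)$ now refer to $\gamma$.

Put $\nu_s:=\nu+s(\mu-\nu)$, and fix the initial frame. By variation of constants in \eqref{eq:frenet}, the velocity of $\gamma_{\nu_s}(\ell)$ at $s=0$ is the integral, against $\mu-\nu$, of the velocities of unit rotations about the points $\gamma(t)$. Such a rotation shortens the chord at the rate $\sn h(t)$ \cite[Lem.~3.2]{gs}. Therefore, by minimality,
$$
0\leq\frac{d}{ds}\Big|_{s=0}d_{\gamma_{\nu_s}}=-\int_{(0,\ell)}\sn h\;d(\mu-\nu).
$$
So $\nu=\mu$ on $(t_0,t_1)$, and $\alpha|_{[t_0,t_1]}$ is congruent to the convex arc $\gamma|_{[t_0,t_1]}$. By \eqref{eq:face}, its perimeter is $\ell+d(\mu)$.

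In general, put $\mu_\epsilon:=\mu+\epsilon\,dt$. Every $\nu\leq\mu_\epsilon$ is within $\epsilon\ell$ of $\min\{\nu,\mu\}$ in total variation. So Lemma \ref{lem:continuity} shows that $d(\mu_\epsilon)\to d(\mu)$ and $\gamma_{\mu_\epsilon}\to\alpha$ as $\epsilon\to0$. For small $\epsilon$, the previous case gives convex subarcs of $\gamma_{\mu_\epsilon}$ with perimeters $\ell+d(\mu_\epsilon)$. A subsequence of them converges to a subarc of $\alpha$ with perimeter $\ell+d(\mu)$, and this subarc is convex by (C3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{akp} S. Alexander, V. Kapovitch, and A. Petrunin, \emph{Alexandrov geometry---foundations}, Graduate Studies in Mathematics 236, Amer. Math. Soc., 2024.

\bibitem{ar} A. D. Alexandrov and Yu. G. Reshetnyak, \emph{General theory of irregular curves}, Kluwer, 1989.

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

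\bibitem{cfm} M. Castrill\'on L\'opez, V. Fern\'andez Mateos, and J. Mu\~noz Masqu\'e, \emph{Total curvature of curves in Riemannian manifolds}, Differential Geom. Appl. \textbf{28} (2010), 140--147.

\bibitem{ghomi} M. Ghomi, \emph{Convexity and rigidity of hypersurfaces in Cartan-Hadamard manifolds}, Asian J. Math. \textbf{29} (2025), 761--772.

\bibitem{ghrs} M. Ghomi, J. A. Hoisington, M. Raffaelli, and J. I. Stavroulakis, \emph{Total absolute curvature and rigidity of surfaces in Cartan-Hadamard manifolds}, arXiv:2604.25024 (2026).

\bibitem{gs} M. Ghomi and J. I. Stavroulakis, \emph{A quantitative Schur comparison theorem for curves in $\CAT(k)$ spaces}, arXiv:2607.15106 (2026).

\bibitem{gromov} M. Gromov, \emph{Lectures on immersions with controlled curvatures}, arXiv:2511.01796 (2025).

\bibitem{ml} C. Maneesawarng and Y. Lenbury, \emph{Total curvature and length estimate for curves in $\CAT(K)$ spaces}, Differential Geom. Appl. \textbf{19} (2003), 211--222.

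\bibitem{ni} L. Ni, \emph{A Schur's theorem via a monotonicity and the expansion module}, J. Reine Angew. Math. \textbf{805} (2023), 101--114.

\bibitem{reshetnyak} Yu. G. Reshetnyak, \emph{Non-expansive maps in a space of curvature no greater than $K$}, Sibirsk. Mat. Zh. \textbf{9} (1968), 918--927.

\bibitem{schur} A. Schur, \emph{\"Uber die Schwarzsche Extremaleigenschaft des Kreises unter den Kurven konstanter Kr\"ummung}, Math. Ann. \textbf{83} (1921), 143--148.

\bibitem{sullivan} J. M. Sullivan, \emph{Curves of finite total curvature}, Discrete differential geometry, Oberwolfach Semin. 38, Birkh\"auser, 2008, 137--161.

\bibitem{wang} Y. Wang, \emph{A Schur-Toponogov theorem in Riemannian geometry \& a new proof of Toponogov's theorem in Alexandrov geometry}, arXiv:1809.09818 (2018).

\end{thebibliography}

\end{document}
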